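# Exact heat current and boundary transition for the disordered harmonic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary heat current $J_N$ of a harmonic chain of $N$ particles with independent random masses between two Langevin baths. For fixed ends we prove that $N^{3/2}J_N$ converges in $L^1$ to an explicit constant. No regularity of the mass law is needed, so mixtures of two isotopes are covered. When the walls have stiffness $aN^{-\delta}$, we obtain the exact asymptotics for every $\delta$ and describe the transition, at $\delta=1/2$, to the $N^{-1/2}$ law of free ends. The method also applies in a magnetic field. For a centred random field the current has order $N^{-2}$ with free ends and $N^{-4}$ with fixed ends, contrary to earlier predictions, and its limit is random.

## 1. Introduction

An ordered harmonic chain between two heat baths carries a current that does not decay with its length [RLL67]. Random masses localize the normal modes, but the localization length diverges at low frequency and long waves still cross the sample. The decay of the resulting current is one of the oldest questions in the microscopic theory of heat conduction [MI70, CL71, RG71, BLR00].

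We consider $N$ particles moving in a plane and joined by unit springs. Particle $x$ has mass $m_x$ and feels a perpendicular magnetic field $B_x$, which may vanish. The two end particles are coupled to Langevin baths and tied to walls by springs of stiffness $a$. The ends are *fixed* if $a=1$ and *free* if $a=0$.

### Case without magnetic field

Casher and Lebowitz [CL71] conjectured the order $N^{-3/2}$ for fixed ends. Ajanki and Huveneers [AH11] proved upper and lower bounds of this order on the disorder average, for masses with a smooth density. For the model of Rubin and Greer [RG71], which behaves like a chain with free ends [Dh01], Verheggen [Ve79] obtained the order $N^{-1/2}$; see also [KPW78].

As far as we know, three questions about fixed ends have remained open:

- Does the $N^{-3/2}$ law hold for isotopic disorder, where the masses take finitely many values?
- Does $N^{3/2}J_N$ have a limit, and is the limit the same for all typical samples?
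- How does the law turn into $N^{-1/2}$ when the walls are softened?

### Case with a magnetic field

Cane, Bhat, Dhar and Bernardin [CBDB21] studied a random field, cutting off the transmission of the ordered chain at the localization threshold. They predicted the order $N^{-3/2}$ for free ends, whatever the mean of the field. For fixed ends they predicted $N^{-5/2}$ if the mean is nonzero and $N^{-9/2}$ if it vanishes.

### Contribution

We answer the three questions. We prove the predictions of [CBDB21] for a field of constant sign bounded away from zero, and show that both predictions for a centred field fail.

The idea of scaling a parameter with $N$ to exhibit a transition comes from Cane's study [Ca22] of a phonon Boltzmann equation. There a parameter is scaled as $N^{-\delta}$, and transport is traced to the window of wave numbers whose mean free path has order $N$. A limit theorem in that window gives the exponents and the object that interpolates between them. Here the localization length plays a role similar to that of the mean free path, and the scaled parameter is the wall stiffness.

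The difficulty is that walls reflect long waves almost perfectly, so the current flows through very narrow resonances. Without a density, these cannot be smoothed out by varying the masses. We write the transmission as a regular factor times the boundary value of a positive harmonic function, and average over the frequency instead. This gives a localization bound with the sharp prefactor (Proposition 6.1) and identifies the limit in the critical window.

### Structure of the paper

Sections 2 and 3 contain the notation and the model. Section 4 recalls earlier results and the tools we borrow. The theorems are stated in Section 5 and proved in Section 6. The estimates on transfer matrices are proved in the appendices.

## 2. Notations

We write $\mathbb H$ for the upper half-plane and $d$ for its hyperbolic distance. The symbols $\mathbb P$ and $\mathbb E$ refer to the disorder. The means and standard deviations of $m_x$ and $B_x$ are $\bar m,\bar B$ and $\sigma_m,\sigma_B$.

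The constants $c,C>0$ may change from line to line. They depend on the friction $\lambda$ and on the law of the disorder, but not on $N$ or $a$. We set
$$
\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathsf E_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathsf E_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

## 3. Microscopic dynamics

### 3.1. The model

Let $a\in[0,1]$ and $\lambda>0$. For $q\in\mathbb C^N$, define $K$ by
$$
q^*Kq=\sum_{x<N}|q_{x+1}-q_x|^2+a\big(|q_1|^2+|q_N|^2\big).
$$
The equations of motion are
$$
m_x\ddot q_x=-(Kq)_x-iB_x\dot q_x+\sum_{j\in\{1,N\}}\delta_{x,j}\Big(-\lambda\dot q_x+\sqrt{2\lambda T_j}\,\dot{\mathcal W}_j\Big),
$$
where $\mathcal W_1,\mathcal W_N$ are independent planar Brownian motions. Without a field, each real coordinate is the usual scalar chain.

The sequences $(m_x)$ and $(B_x)$ are i.i.d., bounded and independent of each other, and $m_x\ge m_->0$. We treat four cases, to which we attach the following parameters.

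| Case | Assumption | $\theta$ | $p$ | $k_0^2$ | $\gamma_0$ |
|---|---|---|---|---|---|
| I | $B_x=0,\ \sigma_m>0$ | $1$ | $2$ | $\bar m$ | $\sigma_m^2/(8\bar m)$ |
| II | $B_x=\bar B>0,\ \sigma_m>0$ | $1/2$ | $3$ | $\bar B$ | $\sigma_m^2/(8\bar B)$ |
| III | $B_x\ge B_->0,\ \sigma_B>0$ | $1/2$ | $1$ | $\bar B$ | $\sigma_B^2/(8\bar B)$ |
| IV | $\bar B=0,\ \sigma_B>0$ | $2/3$ | $2/3$ | | |

At a small frequency $\omega$, the wavelength has order $\omega^{-\theta}$ and the localization length has order $\omega^{-p}$.

The current per coordinate is $J_N=\lambda\big(T_1/m_1-\frac12\langle|\dot q_1|^2\rangle\big)$, where the bracket denotes the stationary average. Put
$$
H(z)=-K/z+\operatorname{diag}(m_xz+B_x)+i\lambda(e_1e_1^T+e_Ne_N^T).
$$
Fourier transformation in time gives
$$
\tfrac12\langle|\dot q_1|^2\rangle=\frac\lambda\pi\int_{\mathbb R}\big(T_1|H^{-1}_{11}|^2+T_N|H^{-1}_{1N}|^2\big)\,d\omega .
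$$
This equals $T_1/m_1$ when $T_1=T_N$. Hence $J_N$ is proportional to $T_1-T_N$, which we take equal to $1$, and we recover the classical formula [CL71, CBDB21]
$$
J_N=\frac1{4\pi}\int_{\mathbb R}\mathcal T(\omega)\,d\omega,\qquad \mathcal T=4\lambda^2|H^{-1}_{1N}|^2. \tag{3.1}
$$

### 3.2. Impedances

On vectors $v=(u,y)\in\mathbb C^2$, the mass $x$ acts by $y\mapsto y-(m_xz+B_x)u$, and a spring acts by $u\mapsto u+zy$. The *cell* $x$ is the mass $x$ followed by a spring. These maps have determinant one, and they act by Möbius transformations on the impedance $\zeta=-y/u$.

The flux $\mathcal F=\operatorname{Im}(u\bar y)=|u|^2\operatorname{Im}\zeta$ increases by
$$
m_x|u|^2\operatorname{Im}z\ \text{ at a mass},\qquad |y|^2\operatorname{Im}z\ \text{ at a spring}. \tag{3.2}
$$
In particular, cells map $\mathbb H$ into itself when $\operatorname{Im}z\ge0$.

Let $\beta(z)=i\lambda-a/z$. Define $\zeta^L_x$ by applying to $\beta$ the cells $1,\dots,x-1$ and then the mass $x$. Define $\zeta^R_x$ by applying to $\beta$ the cells $N,\dots,x+1$. Gaussian elimination gives
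$$
H^{-1}_{xx}=(\zeta^L_x+\zeta^R_x)^{-1},\qquad H^{-1}_{1N}=H^{-1}_{1x}H^{-1}_{xN}/H^{-1}_{xx}.
$$
For real $z\neq0$ the flux is conserved, so $\lambda|H^{-1}_{1x}|^2=|H^{-1}_{xx}|^2\operatorname{Im}\zeta^L_x$, and likewise on the right. Thus, for every $x$,
$$
\mathcal T=\frac{4\operatorname{Im}\zeta^L_x\operatorname{Im}\zeta^R_x}{|\zeta^L_x+\zeta^R_x|^2}=\cosh^{-2}\Big(\tfrac12d\big(\zeta^L_x,-\overline{\zeta^R_x}\big)\Big). \tag{3.3}
$$

### 3.3. A positive harmonic function

Fix a reference impedance $\rho>0$. Put $\hat y=y/\rho$ and $\|v\|^2=|u|^2+|\hat y|^2$, and use the corresponding operator norm for matrices. Define
$$
r(\zeta)=\frac{\zeta-i\rho}{\zeta+i\rho}=\frac{\hat y+iu}{\hat y-iu},\qquad
\tau(\zeta)=1-|r|^2=\cosh^{-2}\big(\tfrac12d(\zeta,i\rho)\big).
$$
Since $|\hat y-iu|^2=\|v\|^2+2\mathcal F/\rho$, we have
$$
\tau=\frac{4\mathcal F}{\rho|\hat y-iu|^2},\qquad \frac{2\mathcal F}{\rho\|v\|^2}\le\tau\le\frac{4\mathcal F}{\rho\|v\|^2}. \tag{3.4}
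$$

Write $r_x^{L},\tau_x^{L}$ and $r_x^{R},\tau_x^{R}$ for the values at $\zeta_x^L$ and $\zeta_x^R$. The function
$$
F_x=\operatorname{Re}\frac{1+r^L_xr^R_x}{1-r^L_xr^R_x}
$$
is positive and harmonic in $z\in\mathbb H$, and
$$
F_x\le 4/\max(\tau^L_x,\tau^R_x). \tag{3.5}
$$
On the real axis, (3.3) becomes
$$
\mathcal T=\frac{\tau^L_x\tau^R_x}{\tau^L_x+\tau^R_x-\tau^L_x\tau^R_x}\,F_x\ \le\ \min(\tau^L_x,\tau^R_x)\,F_x. \tag{3.6}
$$
By the Poisson representation, any positive harmonic function $F$ on $\mathbb H$ satisfies
$$
\int_{\omega-8\eta'}^{\omega+8\eta'}F(\omega'+i\eta)\,d\omega'\le C\eta'F(\omega+i\eta'),\qquad 0\le\eta\le\eta'. \tag{3.7}
$$

## 4. Review of previous results

### 4.1. The heat current

The closest result to ours is the following.

**Theorem 4.1 ([AH11]).** *Suppose that there is no field and that the ends are fixed. Suppose that the masses have a density which is compactly supported in $(0,\infty)$ and continuously differentiable, with bounded derivative, inside its support. Then $cN^{-3/2}\le\mathbb EJ_N\le CN^{-3/2}$.*

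We do not use this theorem.

### 4.2. Tools

We use three standard results.

**(F)** [Fu63, BL85]. Let $g_1,g_2,\dots$ be i.i.d. in $SL_2(\mathbb R)$ with $\mathbb E\log\|g_1\|<\infty$. Suppose that the closed group generated by their support is not compact and preserves no finite union of lines. Then $n^{-1}\mathbb E\log\|g_n\cdots g_1v\|$ tends to a positive limit, uniformly over real unit vectors $v$. The hypothesis holds for the transfer matrices of a discrete Schrödinger equation with a bounded nonconstant i.i.d. potential.

**(KP)** [KP91]. Let $Q_x=(1+\Delta_x)Q_{x-1}$ with $Q_0=1$. Suppose that the rescaled partial sums of the $\Delta_x$ converge in law to a continuous process $M$. Suppose also that each partial sum process is a martingale plus a process of finite variation, with second moment and total variation bounded uniformly. Then $Q$ converges in law to the Itô solution of $dQ=dM\,Q$.

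**(H)** If positive harmonic functions on $\mathbb H$ converge pointwise to a finite limit, then their boundary measures converge vaguely to that of the limit.

Several ideas are also borrowed. Diffusion limits of transfer matrices go back to work on waves in random media [Pa71], and Lemma 6.4 is a variant of the limit in [KVV12]. The scaling in case IV is the band-edge scaling of [DG84]. Using independent distant segments to exclude double resonances is standard in localization theory [CKM87]. Identity (6.8) is Aleksandrov's spectral averaging formula.

## 5. Statement of the results

### 5.1. A law of large numbers for the current

For $t\in[0,1]$, let $(Y_s)_{s\ge0}$ be the diffusion on $[t,\infty)$ defined by
$$
dY_s=(4Y_s-2t)\,ds+2\sqrt{Y_s(Y_s-t)}\,dW_s,\qquad Y_0=1, \tag{5.1}
$$
and put $\Psi(t,s)=\mathbb E\,(1+Y_s-t)^{-1}$. The transmission of a single wall is
$$
t_N(\omega)=\frac{4\lambda k_0\,\omega^{1+\theta}}{a_N^2+(k_0\omega^\theta+\lambda\omega)^2}.
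$$

**Theorem 5.1.** *In cases I, II and III, let $(a_N)$ be any sequence in $[0,1]$. Put $\mathfrak n=2$ in case I and $\mathfrak n=1$ otherwise, and*
$$
\mathcal J_N=\frac{\mathfrak n}{4\pi}\int_0^\infty t_N(\omega)\,\Psi\big(t_N(\omega),N\gamma_0\omega^p\big)\,d\omega .
$$
*Then $\mathbb E\,|J_N/\mathcal J_N-1|\to0$.*

The proof is in Section 6.2. The next two theorems make this result explicit and are proved in Section 6.3.

### 5.2. Transition between fixed and free ends

**Theorem 5.2.** *In case I, let $a_N=aN^{-\delta}$ with $a>0$ and $\delta\ge0$, and with $a\le1$ if $\delta=0$. The following limits hold in $L^1$.*

*i) If $\delta<1/2$, then $N^{3/2-2\delta}J_N\to\mathcal K_\infty/a^2$, where*
$$
\mathcal K_\infty=\frac{8\lambda\bar m^2}{\sqrt\pi\,\sigma_m^3}\int_{\mathbb R}\frac{d\xi}{(1+\xi^2)^{3/2}\cosh(\pi\xi/2)}.
$$

*ii) If $\delta=1/2$, then $N^{1/2}J_N\to\mathcal K(a)$, where*
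$$
\mathcal K(a)=\frac1{2\pi}\int_0^\infty t(w)\Psi\big(t(w),\gamma_0w^2\big)\,dw,\qquad t(w)=\frac{4\lambda\sqrt{\bar m}\,w^2}{a^2+(\sqrt{\bar m}+\lambda)^2w^2}.
$$

*iii) If $\delta>1/2$, or if the ends are free, then $N^{1/2}J_N\to\mathcal K(0)$.*

*Moreover $\mathcal K(a)\to\mathcal K(0)$ as $a\to0$, and $a^2\mathcal K(a)\to\mathcal K_\infty$ as $a\to\infty$.*

Fixed ends correspond to $\delta=0$ and $a=1$.

### 5.3. Magnetic fields

Put
$$
G(\nu)=2^{\nu-2}\,\Gamma(\nu)\int_{\mathbb R}\frac{d\xi}{(1+\xi^2)^\nu\cosh(\pi\xi/2)}.
$$

**Theorem 5.3.** *In cases II and III, the following limits hold in $L^1$. For $a=0$,*
$$
(\gamma_0N)^{3/(2p)}J_N\to\frac{\lambda}{\pi pk_0}\,G\Big(\frac3{2p}\Big).
$$
*For $a\in(0,1]$ independent of $N$,*
$$
(\gamma_0N)^{5/(2p)}J_N\to\frac{\lambda k_0}{\pi pa^2}\,G\Big(\frac5{2p}\Big).
$$

The orders are $N^{-1/2}$ and $N^{-5/6}$ in case II. They are $N^{-3/2}$ and $N^{-5/2}$ in case III.

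For case IV, let $W$ be a Brownian motion on $[0,1]$ and consider the system
$$
du=w\,y\,dx,\qquad dy=-u\,dW. \tag{5.2}
$$
Define
$$
\mathcal C_{\rm free}=\sum_w\frac{u(0)^2u(1)^2}{\big(u(0)^2+u(1)^2\big)\int_0^1y^2},\qquad
\mathcal C_{\rm fix}=\sum_w\frac{w^2\,y(0)^2y(1)^2}{\big(y(0)^2+y(1)^2\big)\int_0^1y^2}.
$$
The first sum runs over the real $w$ for which (5.2) has a nonzero solution with $y(0)=y(1)=0$. The second runs over those for which it has one with $u(0)=u(1)=0$.

**Theorem 5.4.** *In case IV, the following limits hold in law, with convergence of the means:*
$$
N^2J_N\Rightarrow\frac{\lambda}{\sigma_B^2}\,\mathcal C_{\rm free}\quad\text{if }a=0,\qquad\qquad
N^4J_N\Rightarrow\frac{\lambda}{a^2\sigma_B^2}\,\mathcal C_{\rm fix}\quad\text{if }a\in(0,1]\text{ is independent of }N.
$$
*Both limits are almost surely positive, integrable and nonconstant.*

The proof is in Section 6.4.

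**Remark 5.5.** Some authors take the frictions to be $\lambda m_1$ and $\lambda m_N$. This moves each boundary impedance by a bounded hyperbolic distance. By (3.3), it changes $J_N$ by a bounded factor, so all the orders above remain valid with that convention. Fields of nonzero mean that are not of one sign and bounded away from zero are not treated here.

## 6. Proof of Theorems 5.1–5.4

### 6.1. Frequencies outside the critical window

Put
$$
\mathfrak t(\omega)=\frac{\omega^{1+\theta}}{a^2+\omega^{2\theta}}.
$$
This function is nondecreasing, and $\mathfrak t(2\omega)\le4\mathfrak t(\omega)$.

**Proposition 6.1.** *There is $\omega_*>0$ such that the following holds in all four cases, for $0<\omega_0\le\omega_*$ and $a\in[0,1]$.*

*i) If $N\omega_0^\theta\ge5$, then*
$$
\mathbb E\Big(\int_{|\omega|\le2\omega_0}\mathcal T\Big)^2\le C\big(\omega_0\mathfrak t(\omega_0)\big)^2 .
$$

*ii) If $N\omega_0^p\ge5$, then*
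$$
\mathbb E\int_{\omega_0}^{2\omega_0}\mathcal T\le C\,\omega_0\mathfrak t(\omega_0)\,e^{-cN\omega_0^p}.
$$

*iii) We have $\mathbb E\int_{|\omega|\ge\omega_*}\mathcal T\le Ce^{-cN}$. In cases II and III, $\mathcal T(\omega)\le Ce^{-cN|\omega|^{1/2}}$ for $-\omega_*\le\omega<0$.*

Part iii) is proved in Appendix C. For the other two parts we attach to a small $\omega_0$ the scales
$$
\rho=\omega_0^{\theta-1},\qquad n_0=\lceil\omega_0^{-\theta}\rceil,\qquad \ell=\lceil\omega_0^{-p}\rceil .
$$
Then $\rho\ge1$, $n_0\le\ell$ and $1\le n_0\rho\omega_0\le2$. In case IV, $n_0=\ell$. A single mass has norm at most $C$ when $|z|\le3\omega_0$. Also
$$
\tau(\beta(\omega))=\frac{4\lambda\rho\omega^2}{a^2+(\lambda+\rho)^2\omega^2}\le C\mathfrak t(\omega_0)\qquad\text{for }|\omega|\le2\omega_0. \tag{6.1}
$$

A *segment* is a run of consecutive cells, applied in either direction. We write $P(z)$ for its matrix. We write $\Lambda(\omega)\ge1$ for the largest norm, at $z=\omega$, of the matrix of one of its subsegments.

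**Lemma 6.2.** *Let $\omega\in[\omega_0,2\omega_0]$ and consider a segment of $n$ cells.*

*a) For every $q\ge1$, $\mathbb E\Lambda^q\le C_qe^{C_qn/\ell}$.*

*b) For every unit $v\in\mathbb C^2$, $\mathbb P\big(\|P(\omega)v\|\le e^{cn/\ell}\big)\le Ce^{-cn/\ell}$.*

*c) If $|z-\omega|\le c/(n\rho\Lambda^4)$, then $\|P'(z)-P'(\omega)\|\le1/4$ for every subsegment $P'$.*

*d) For every $\eta>0$, $\|P(\omega+i\eta)\|\ge\|P(\omega)\|/\sqrt2$.*

For a segment of $n_0$ cells, let $S_x(z)$ be the sum of the first $x$ numbers $m_jz+B_j$. Call the segment *good* if, whenever $\omega_0\le|z|\le3\omega_0$,
$$
\max_x|S_x|\le C_0\rho,\qquad \min_{b\in\mathbb C}\frac1{n_0}\sum_{x=1}^{n_0}|S_x-b|^2\ge\frac{\rho^2}{C_0}. \tag{6.2}
$$
For $n_0\le L\le n$, call a segment of $n$ cells *$L$-absorbing* if it contains $\lfloor L/n_0\rfloor$ disjoint good segments.

**Lemma 6.3.** *Let $\varepsilon_0\in(0,1/2)$. There is $C_0$ such that, for small $\omega_0$, a segment of $n_0$ cells is always good in cases I–III, and is good with probability at least $1-\varepsilon_0$ in case IV.*

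*Let a segment of $n$ cells be $L$-absorbing. Let $z=\omega+i\eta$ with $\omega\in[\omega_0,2\omega_0]$ and $0<\eta\le1/(L\rho)$. Then every impedance in $\mathbb H$ is mapped to one satisfying*
$$
\tau\ge\frac{\eta L\rho}{\Theta(\omega)},\qquad\Theta(\omega)=C(n/L)^2\Lambda(\omega)^{10}. \tag{6.3}
$$
*This remains true after one more mass. In (6.3), only $C$ depends on $\varepsilon_0$.*

Both lemmas are proved in Appendix B.

*Proof of Proposition 6.1 i).* Let $\omega_j=2^j\omega_0$, and let $j_*$ be the first index with $\omega_j>\omega_*$. For $j<j_*$, use the scales attached to $\omega_j$ and consider the last $(j+1)n_0$ of the cells $1,\dots,N-1$. They exist because $(j+1)n_0\le3\omega_0^{-\theta}\le N-1$.

Let $\mathsf j$ be the first $j<j_*$ for which this segment is $n_0$-absorbing, and put $\mathsf j=j_*$ if there is none. Then $\mathbb P(\mathsf j=j)\le\varepsilon_0^j$.

On $\{\mathsf j=j<j_*\}$, use (3.5)–(3.7) at $x=N$, together with (6.1) and (6.3) at $z=\omega_j+i/(n_0\rho)$. Writing $\Theta_j$ for the corresponding variable, we get
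$$
\int_{|\omega|\le2\omega_0}\mathcal T\le C\omega_j\mathfrak t(\omega_j)\Theta_j\le C8^j\omega_0\mathfrak t(\omega_0)\Theta_j .
$$
For $j=j_*$ this holds with $\Theta_j=1$, because $\mathcal T\le1$ and $\omega_j\mathfrak t(\omega_j)\ge c$.

By Lemma 6.2 a), $\mathbb E\Theta_j^4\le Ce^{C'j}$, with $C'$ independent of $\varepsilon_0$. Fix $\varepsilon_0$ so small that $\sum_j64^je^{C'j/2}\varepsilon_0^{j/2}<\infty$. The Cauchy–Schwarz inequality concludes the proof. ∎

*Proof of Proposition 6.1 ii).* Put
$$
s=N/\ell,\qquad \mathcal I=[\omega_0,2\omega_0],\qquad \eta_0=1/(\ell\rho),\qquad \mathfrak t=\mathfrak t(\omega_0).
$$
By part i), we may assume that $s$ is large. Let $j_1=\lfloor\varepsilon^2s\rfloor$ and $j_2=\lfloor\varepsilon s\rfloor$, where the small constant $\varepsilon$ is chosen at the end. Put $x_1=\lfloor N/3\rfloor$ and $x_2=N-j_2\ell$.

Consider the last $j_1\ell$ cells used in constructing $\zeta^R_1$, $\zeta^R_{x_1}$ and $\zeta^L_{x_2}$, respectively. Let $\Omega_1,\Omega_2,\Omega_3$ be the events that these three segments are $\ell$-absorbing. Let $\Theta_1,\Theta_2,\Theta_3$ be the variables in (6.3), and put $\Omega=\Omega_1\cap\Omega_2\cap\Omega_3$. Since $\mathbb P(\Omega^c)\le3\cdot2^{-j_1}$, part i) gives
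$$
\mathbb E\,\mathbf 1_{\Omega^c}\int_{\mathcal I}\mathcal T\le C\omega_0\mathfrak t\,e^{-cj_1}.
$$

*Step 1: a partition of the band.* Put $\eta=\eta_0e^{-C_2j_2}$. Divide $\mathcal I$ into intervals $I$ of length between $\eta/2$ and $\eta$, with centres $\omega_I$. Let $P$ and $\Lambda$ refer to the cells $N,\dots,x_2+1$, and let $v(\omega)$ be the unit vector with impedance $\beta(\omega)$ and $u>0$. Call $I$ *resonant* if
$$
\Lambda(\omega_I)>e^{C_1j_2}\qquad\text{or}\qquad\|P(\omega_I)v(\omega_I)\|\le e^{cj_2}.
$$
For large $C_1$, Lemma 6.2 a) and b) show that this event has probability at most $Ce^{-cj_2}$. It depends only on the sites $x>x_2$.

We have $\|v'(\omega)\|\le C/\omega_0\le C\ell\rho$. So if $C_2$ is large, Lemma 6.2 c) gives $\|P(\omega)v(\omega)\|\ge e^{cj_2}/2$ throughout each nonresonant interval. By (3.4) and (6.1), $\tau^R_{x_2}\le C\mathfrak te^{-cj_2}$ on these intervals.

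*Step 2: nonresonant intervals.* Cover $\mathcal I$ by intervals of length $\eta_0$. Then (3.7), (3.5) and (6.3) give
$$
\mathbb E\,\mathbf 1_{\Omega_3}\int_{\mathcal I}F_{x_2}\le C\omega_0e^{Cj_1}.
$$
By (3.6), the nonresonant intervals contribute at most $C\omega_0\mathfrak te^{Cj_1-cj_2}$ to $\mathbb E\,\mathbf 1_\Omega\int_{\mathcal I}\mathcal T$.

*Step 3: decoupling the two ends.* Let $z_I=\omega_I+i\eta$. By (3.6) and (3.7) at $x=1$,
$$
\int_I\mathcal T\le C\mathfrak t\,\eta\,F_1(z_I). \tag{6.4}
$$
Let $A(z)$ be the matrix of the cells $x_1,\dots,2$. Define $\tilde F$ as $F_1$, but with the input $\zeta^R_{x_1}$ of these cells replaced by $i\rho$. Then $\tilde F$ is positive and harmonic, and it depends only on the sites $x\le x_1$.

In the variable $r$, the matrix $A$ acts as a self-map $f(r)=(a_1r+a_2)/(a_3r+a_4)$ of the unit disc. The matrix of $f$ is unitarily conjugate to $A$. We have $|a_3|\le|a_4|$, and averaging over the unit circle gives $|a_1|^2+|a_2|^2\le|a_3|^2+|a_4|^2$. Hence $\|A\|\le2|a_4|$, and
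$$
|f(r)-f(0)|=\frac{|r|}{|a_4|\,|a_3r+a_4|}\le\frac{4\|A\|^{-2}}{1-|r|}.
$$

On $\Omega$, at $z=z_I$, the true input has $\tau\ge\eta/(\eta_0\Theta_2)$, and both outputs have $\tau\ge\eta/(\eta_0\Theta_1)$. We also have
$$
\Big|\frac{1+b}{1-b}-\frac{1+b'}{1-b'}\Big|\le\frac{2|b-b'|}{(1-|b|)(1-|b'|)}\qquad(|b|,|b'|<1).
$$
Together with Lemma 6.2 d), these bounds give
$$
|F_1(z_I)-\tilde F(z_I)|\le C(\eta_0/\eta)^3\,\Theta_1^2\Theta_2\,\|A(\omega_I)\|^{-2}.
$$
Since $\|A\|\ge1$, Lemma 6.2 b) gives $\mathbb E\|A(\omega_I)\|^{-4}\le Ce^{-cs}$. By Hölder's inequality,
$$
\mathbb E\,\mathbf 1_\Omega|F_1(z_I)-\tilde F(z_I)|\le Ce^{Cj_2-cs}. \tag{6.5}
$$

*Step 4: resonant intervals.* The event that $I$ is resonant is independent of $(\tilde F,\mathbf 1_{\Omega_1})$. Harnack's inequality gives $\eta\tilde F(z_I)\le C\int_I\tilde F(\omega+i\eta)\,d\omega$. Bounding the integral over $\mathcal I$ as in Step 2, we obtain
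$$
\mathbb E\,\mathbf 1_{\Omega_1}\sum_{I\text{ resonant}}\eta\tilde F(z_I)\le Ce^{-cj_2}\,\mathbb E\,\mathbf 1_{\Omega_1}\int_{\mathcal I}\tilde F(\omega+i\eta)\,d\omega\le C\omega_0e^{Cj_1-cj_2}.
$$
Combining this with (6.4), (6.5) and the earlier contributions,
$$
\mathbb E\int_{\mathcal I}\mathcal T\le C\omega_0\mathfrak t\,\big(e^{-cj_1}+e^{Cj_1-cj_2}+e^{Cj_2-cs}\big).
$$
The constants in the exponents do not depend on $\varepsilon$. Taking $\varepsilon$ small finishes the proof. ∎

Now define $\omega_N=(\gamma_0N)^{-1/p}$ in cases I–III, and $\omega_N=\sigma_B^{-1}N^{-3/2}$ in case IV. Put $\mathcal U_N=\omega_N\mathfrak t(\omega_N)$, so that $\mathcal U_N\ge cN^{-4}$.

Negative frequencies reduce to positive ones in cases I and IV, by replacing $B$ with $-B$. In cases II and III they are covered by part iii). Summing over dyadic bands therefore gives
$$
\lim_{R\to\infty}\limsup_{N\to\infty}\ \mathcal U_N^{-1}\,\mathbb E\int_{|\omega|\ge R\omega_N}\mathcal T=0. \tag{6.6}
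$$
In cases I–III, $N\omega_N^\theta$ grows like a power of $N$. So part i) gives (6.6) also for the region $|\omega|\le\omega_N/R$. In cases II and III, part iii) gives it for the region $\omega\le-\omega_N/R$.

### 6.2. Proof of Theorem 5.1

The following lemma is proved in Appendix A.

**Lemma 6.4.** *In cases I–III, let $N\to\infty$ and $\omega\downarrow0$ with $N\gamma_0\omega^p\to s\in(0,\infty)$. Put*
$$
\mu=\bar m\omega^2+\bar B\omega,\qquad \rho=\sqrt\mu/\omega,\qquad \kappa=2\arcsin(\sqrt\mu/2).
$$
*In the coordinates $(u,\hat y)$, write the matrix carrying $\beta$ to $\zeta^L_N$ at $z=\omega+\xi/(N\rho)$ as $e^{N\kappa\mathsf J}Q_N(\xi)$.*

*Then $Q_N$ converges in law, as a random entire function, to a limit $Q$. For two frequencies with $s\neq s'$, the convergence holds jointly.*

*Let $\xi\in\mathbb R$ and $|r_0|\le1$, and let $v$ satisfy $(\hat y+iu,\hat y-iu)=(r_0,1)$. The value of $|\hat y-iu|^2$ at $Q(\xi)v$ has the law of $Y_s$ with $t=1-|r_0|^2$. Two such variables attached to $s\ne s'$ are independent.*

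This representation shows that $\Psi$ is continuous and positive. The generator of (5.1) is $2\partial_Y\big(Y(Y-t)\partial_Y\big)$, and it maps $Y^{-1/2}$ to a function at most $-\frac12Y^{-1/2}$. Since $1+Y-t\ge\sqrt Y$, it follows that
$$
\Psi(t,s)\le e^{-s/2}. \tag{6.7}
$$
Hence $\mathcal J_N$ has order $\mathcal U_N$, and its integrand obeys the same tail bounds as $\mathbb E\mathcal T$.

In case I, $\mathcal T$ is even. By Section 6.1, it therefore suffices to show that, for $\varphi\in C_c(0,\infty)$,
$$
\frac1{\mathfrak t(\omega_N)}\int\varphi(w)\Big[\mathcal T(\omega_Nw)-t_N(\omega_Nw)\Psi\big(t_N(\omega_Nw),w^p\big)\Big]dw\longrightarrow0\quad\text{in }L^2 .
$$
We may pass to a subsequence along which $a_N\omega_N^{-\theta}$ converges in $[0,\infty]$. Then
$$
t_N(\omega_Nw)\to t_\infty(w),\qquad t_N(\omega_Nw)/\mathfrak t(\omega_N)\to h(w),
$$
locally uniformly in $w>0$, for some functions $t_\infty$ and $h$.

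*Step 1: local averages.* Fix a continuous $\chi\ge0$, supported in $[-1,1]$, with integral $1$. For $\omega=\omega_Nw$, take $\rho$, $\kappa$ and $z=\omega+\xi/(N\rho)$ as in Lemma 6.4, and set
$$
I_N(w)=\frac1{\mathfrak t(\omega_N)}\int\chi(\xi)\,\mathcal T(z)\,d\xi .
$$
Since $N\rho\omega\to\infty$, the map $w\mapsto z/\omega_N$ tends to the identity in $C^1$ on compact sets, uniformly in $|\xi|\le1$. By Proposition 6.1 i), we may replace $\mathcal T(\omega_Nw)/\mathfrak t(\omega_N)$ by $I_N(w)$.

Apply Lemma 6.3 with $\omega_0=\omega$ and $L=n=N-1$. The two choices of $\rho$ differ by a bounded factor. So (6.3) and the Schwarz–Pick lemma give $\tau^L_N\ge c/\Theta$ at $\xi=i$, and hence $I_N(w)\le C\Theta$. All moments of $\Theta$ are bounded, uniformly in $N$ and locally uniformly in $w$.

*Step 2: the limit at a given phase.* Locally uniformly in $\xi$, $r(\beta(z))$ tends to a constant $r_0(w)$ with $1-|r_0|^2=t_\infty$. For real $\xi$, we have $\tau(\beta(z))/t_N(\omega)\to1$. Formula (3.6) at $x=N$ reads
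$$
\mathcal T=\frac{\tau(\beta)}{1+Y_N-\tau(\beta)}\,F_N,\qquad Y_N=\frac{\tau(\beta)}{\tau^L_N}.
$$
By (3.4), $Y_N$ is the ratio of the final and initial values of $|\hat y-iu|^2$. The rotation $e^{N\kappa\mathsf J}$ leaves this ratio unchanged. It multiplies $r$ by $e^{i\alpha_N}$, where $\alpha_N(w)=2N\kappa$.

Let $v$ be as in Lemma 6.4. Let $Y(\xi)$ be the value of $|\hat y-iu|^2$ at $Q(\xi)v$, and let $f(\xi)$ be $r_0$ times the value of $r$ at $Q(\xi)v$. By Step 1, $|f|<1$ on $\mathbb H$ and $(1-|f(i)|)^{-1}$ has all moments. Let $\nu_\alpha$ be the boundary measure of
$$
\operatorname{Re}\frac{1+e^{i\alpha}f}{1-e^{i\alpha}f}.
$$

Consider a subsequence along which $\alpha_N(w)\to\alpha$ modulo $2\pi$. Skorokhod's representation and (H) show that $I_N(w)$ converges in law to
$$
I(w,\alpha)=h(w)\int\frac{\chi(\xi)\,\nu_\alpha(d\xi)}{1+Y(\xi)-t_\infty(w)} .
$$
This variable is continuous in $\alpha$. The same argument applies jointly at $w\ne w'$. With the moment bounds, we conclude that
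$$
\mathbb E\big[I_N(w)I_N(w')\big]-\mathbb E\big[I(w,\alpha_N(w))\,I(w',\alpha_N(w'))\big]\longrightarrow0,
$$
and similarly for first moments.

*Step 3: averaging the phase.* We have $\alpha_N(w)/(2Nk_0\omega_N^\theta)\to w^\theta$ in $C^1$ on compact sets, and $N\omega_N^\theta\to\infty$. By the Riemann–Lebesgue lemma, $e^{ij\alpha_N}\to0$ weakly for each integer $j\neq0$. Approximate the continuous functions of the phases by their Fejér sums. It follows that, after integration in $w$ and $w'$, we may replace $\alpha_N(w)$ and $\alpha_N(w')$ by independent uniform angles.

The mean over $\alpha$ of $\operatorname{Re}\frac{1+e^{i\alpha}f}{1-e^{i\alpha}f}$ is $1$, so
$$
\frac1{2\pi}\int_0^{2\pi}\nu_\alpha(d\xi)\,d\alpha=d\xi. \tag{6.8}
$$
Using the laws and the independence stated in Lemma 6.4, we get
$$
\mathbb E\int\varphi I_N\,dw\to\int\varphi\,h\,\Psi(t_\infty,w^p)\,dw,
$$
and the second moment tends to the square of this number. This is the required $L^2$ convergence. ∎

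### 6.3. Proof of Theorems 5.2 and 5.3

For $t=0$ we have $\frac12\log Y_s=s+W_s$. Girsanov's formula and the Fourier transform of $1/\cosh$ give
$$
\Psi(0,s)=e^{-s/2}\,\mathbb E\frac1{2\cosh W_s}=\frac14\int_{\mathbb R}\frac{e^{-s(1+\xi^2)/2}}{\cosh(\pi\xi/2)}\,d\xi .
$$
Therefore $\int_0^\infty s^{\nu-1}\Psi(0,s)\,ds=G(\nu)$.

Substitute $\omega=\omega_Nw$ in $\mathcal J_N$, and use (6.7) for dominated convergence. If $a_N\omega_N^{-\theta}\to\infty$, then $t_N\sim4\lambda k_0\omega^{1+\theta}/a_N^2\to0$, and
$$
\mathcal J_N\sim\frac{\mathfrak n\lambda k_0}{\pi pa_N^2}\,G\Big(\frac{2+\theta}p\Big)\,\omega_N^{2+\theta}.
$$
This gives Theorem 5.2 i) and the second limit in Theorem 5.3.

If $a=0$ and $\theta=1/2$, then $t_N\sim4\lambda\omega^{1/2}/k_0\to0$. This gives the first limit in Theorem 5.3.

The substitution $\omega=w/\sqrt N$ gives Theorem 5.2 ii) and iii). The two limits of $\mathcal K(a)$ follow by dominated convergence. ∎

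### 6.4. Proof of Theorem 5.4

*Step 1: convergence of the transfer matrix.* Take $\rho=\sigma_B\sqrt N$ and $z=\omega_Nw=w/(N\rho)$. Let $(u_{x+1},y_x)$ be the vector after $x$ cells. Put $S_x=\sum_{j\le x}(m_jz+B_j)$ and $\tilde y_x=y_x+S_xu_{x+1}$. Then
$$
y_x=\tilde y_{x-1}-S_xu_x,\qquad u_{x+1}-u_x=zy_x,\qquad\tilde y_x-\tilde y_{x-1}=zS_xy_x. \tag{6.9}
$$
By Donsker's theorem and Skorokhod's representation, we may assume that $S_{\lfloor N\cdot\rfloor}/\rho\to W$ uniformly. After division of $y$ and $\tilde y$ by $\rho$, (6.9) is an Euler scheme for
$$
u'=w(\tilde y-Wu),\qquad\tilde y'=wW(\tilde y-Wu).
$$
This is (5.2) with $y=\tilde y-Wu$. So the transfer matrices converge, locally uniformly in $w\in\mathbb C$, to the fundamental matrix of (5.2). That matrix depends continuously on $W$ in the uniform norm.

For real initial data, (3.2) becomes
$$
\operatorname{Im}\big(u(1)\overline{y(1)}\big)=\operatorname{Im}w\int_0^1|y|^2. \tag{6.10}
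$$
The integral is positive for every nonzero solution, because $W$ is not constant.

*Step 2: the resonances.* Let $a=0$. Then $r(\beta)\to-1$, the initial vector tends to $(1,0)$, and $\tau(\beta)\sim4\lambda/\rho$. Hence $F_N\to\operatorname{Im}\big(u(1)/y(1)\big)$ on $\mathbb H$. By (6.10), the boundary measure of this limit consists of atoms of mass $\pi u(1)^2/\int y^2$ at the zeros of $w\mapsto y(1)$. At these zeros, $Y_N\to u(1)^2/u(0)^2$.

Let $a>0$. Then $r(\beta)\to1$, the initial direction tends to $(0,1)$, and $\tau(\beta)\sim4\lambda\rho\omega_N^2w^2/a^2$. Hence $F_N\to\operatorname{Im}\big(-y(1)/u(1)\big)$. The atoms now have mass $\pi y(1)^2/\int y^2$ and lie at the zeros of $u(1)$, where $Y_N\to y(1)^2/y(0)^2$. The boundary measure of $F_N$ may itself have an atom at $w=0$. This atom contributes nothing, since $\tau(\beta)$ vanishes there.

We have $\omega_N/\rho=\sigma_B^{-2}N^{-2}$ and $\rho\omega_N^3=\sigma_B^{-2}N^{-4}$. So (3.1), (3.6) and (H) give both limits when a cutoff $\varphi(w)\in C_c(\mathbb R)$ is inserted. The truncated integrals are bounded in $L^2$ by Proposition 6.1 i), and (6.6) removes the cutoff in $L^1$. This proves convergence in law, convergence of the means, and integrability of the limits.

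*Step 3: the limits are positive and random.* Every term with $w\ne0$ is positive, so it suffices to find one eigenvalue. By integration by parts, $b(u_1,u_2)=\int u_1u_2\,dW$ is a compact symmetric form on $H^1(0,1)$. Testing it on functions with disjoint supports shows that it has infinite rank, already on $H^1_0$.

For $a>0$, restrict $b$ to $H^1_0$. For $a=0$, restrict it to $\{u:\int u\,dW=0\}$, which contains no nonzero constant because $W_1\neq0$ almost surely. In both cases $\int u_1'u_2'$ is an inner product on the subspace, and $b$ has a nonzero eigenvalue $1/w$ relative to it. The eigenfunction, with $y=u'/w$, solves (5.2) with the required boundary conditions.

Finally, replacing $W$ by $cW$ multiplies each term by $c^{-2}$. The zeros are simple by (6.10), so each term is locally a continuous function of $W$. Wiener measure has full support, so the two sums exceed any given number with positive probability. In particular they are not constant. ∎

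## Appendix A. Proof of Lemma 6.4

In the coordinates $(u,\hat y)$, the mean cell at frequency $\omega$ is
$$
\bar g=\begin{pmatrix}1&\sqrt\mu\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\sqrt\mu&1\end{pmatrix}=Ue^{\kappa\mathsf J}U^{-1},\qquad U=1+O(\kappa).
$$
Put $\epsilon_x=\big((m_x-\bar m)\omega+B_x-\bar B\big)/\rho$. These variables are centred and of size $O(N^{-1/2})$, and $N\,\mathbb E\epsilon_x^2\to8s$.

At $z=\omega+\xi/(N\rho)$, the cell $x$ equals $\bar g(1+D_x)$, where
$$
D_x=\frac{\epsilon_x}2(\mathsf J-\mathsf E_1)+\frac{\xi}{2N}\Big(\mathsf J+\mathsf E_1+\frac{m_x}{\rho^2}(\mathsf J-\mathsf E_1)\Big)+o(1/N).
$$
If $P_x$ is the product of the first $x$ cells, then $\bar g^{-x}P_x$ satisfies the recursion in (KP) with $\Delta_x=\bar g^{1-x}D_x\bar g^{x-1}$.

Conjugation by $e^{x\kappa\mathsf J}$ fixes $\mathsf J$ and rotates the span of $\mathsf E_1,\mathsf E_2$ by the angle $2x\kappa$. The factors $U$ contribute a negligible martingale and a negligible drift. Since $\kappa\to0$ and $N\kappa\to\infty$, the partial sums of
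$$
\epsilon_x,\qquad\epsilon_x\cos2x\kappa,\qquad\epsilon_x\sin2x\kappa
$$
converge to independent Brownian motions with variances $8s$, $4s$ and $4s$ at time $1$. The oscillating part of the drift averages to zero.

By (KP), jointly for finitely many $\xi$, the limit is the solution at time $1$ of
$$
dQ=\Big(c_1\xi\,\mathsf J\,dx+\sqrt s\,\big(\sqrt2\,\mathsf J\,dW_0+\mathsf E_1dW_1+\mathsf E_2dW_2\big)\Big)Q,\qquad Q|_{x=0}=1.
$$
Here $c_1=1$ in case I, and $c_1=1/2$ otherwise. The last mass and the matrices $U^{\pm1}$ tend to the identity, so $Q_N(\xi)$ has the same limit. Lemma 6.2 a), estimate (B.1) below and Montel's theorem give tightness as entire functions.

For a second frequency with $s'\neq s$, we have $N|\kappa-\kappa'|\to\infty$. The corresponding equation therefore has the same $W_0$, and a new pair $(W_1',W_2')$ independent of $(W_0,W_1,W_2)$.

Let $\xi$ be real, and put $\mathsf v=Qv$ and $X=\|\mathsf v\|^2$. The quantity $2\operatorname{Im}(u\overline{\hat y})=t/2$ is conserved, and
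$$
(\mathsf v^*\mathsf E_1\mathsf v)^2+(\mathsf v^*\mathsf E_2\mathsf v)^2=X^2-t^2/4 .
$$
Itô's formula gives
$$
dX=4sX\,dx+2\sqrt{s\,(X^2-t^2/4)}\,dW,
$$
where the Brownian motion $W$ is a stochastic integral against $(W_1,W_2)$. Thus $|\hat y-iu|^2=X+t/2$ solves (5.1), run up to time $s$.

The Brownian motions $W$ and $W'$ of the two frequencies have zero covariation, so they are independent. Equation (5.1) has pathwise uniqueness by the Yamada–Watanabe theorem. Hence the two solutions are independent. ∎

## Appendix B. Proof of Lemmas 6.2 and 6.3

### B.1. Proof of Lemma 6.2

a) The mean cell $\bar g$ satisfies $\|\bar g^{\pm x}\|\le C$ for $x\le\ell$. In cases I–III it is boundedly conjugate to a rotation, and in case IV it equals $1+O(1/\ell)$.

In all cases $|\epsilon_x|\le C\ell^{-1/2}$, with $\epsilon_x$ defined as in Appendix A. So $M_x=\bar g^{-x}P_x$ is a martingale with
$$
\|M_x-M_{x-1}\|\le C\ell^{-1/2}\|M_{x-1}\|\qquad(x\le\ell).
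$$
The Burkholder and Gronwall inequalities give $\mathbb E\max_{x\le\ell}\|P_x\|^q\le C_q$. Now multiply over independent blocks of length $\ell$, and use $\Lambda\le\max_x\|P_x\|^2$.

b) We may take $\omega=\omega_0$, because changing $\omega_0$ by a factor at most $2$ changes $\ell$ and the norm by bounded factors. Separating real and imaginary parts, we may also take $v$ real.

We claim that there is an integer $L$ such that, for all small $\omega_0$,
$$
\inf_{\|v\|=1}\mathbb E\log\|P_{L\ell}v\|\ge1 .
$$
By a), it suffices to check the corresponding strict inequality in the limit $\omega_0\to0$.

In cases I–III, Lemma 6.4 with $t=0$ gives the lower bound $L\gamma_0-C$. The constant $C$ comes from the change of norm and does not depend on $L$.

In case IV, Step 1 of Section 6.4, which does not use this lemma, shows that $P_{L\ell}$ converges in law to a product of $L$ independent copies of one matrix. Up to a fixed conjugation, this is the fundamental matrix of (5.2) with $w=\sigma_B$. Its support contains the matrices given by the paths $W_x=bx$, $b\in\mathbb R$. These include a hyperbolic matrix and an elliptic matrix of infinite order. So (F) applies, and the claim follows.

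We have $|\log\|Pv\||\le\log\|P\|$. By a) and Taylor's formula, the claim gives
$$
\sup_{\|v\|=1}\mathbb E\|P_{L\ell}v\|^{-\varepsilon}\le1-\varepsilon/2
$$
for some $\varepsilon>0$. Iterating, and using a) for the last incomplete block, we get $\mathbb E\|P_nv\|^{-\varepsilon}\le Ce^{-cn/\ell}$. Markov's inequality proves b).

c) Each mass and each spring is affine in $z$, with derivative of norm at most $C\rho$. Expanding $P'(\omega)^{-1}P'(z)$ as a product gives
$$
\|P'(z)-P'(\omega)\|\le\Lambda\big(e^{Cn\rho\Lambda^2|z-\omega|}-1\big). \tag{B.1}
$$
This implies c).

d) By (3.2), for $z\in\mathbb H$ the vectors $(1,0)$ and $(0,1)$ are mapped to vectors of positive flux. So no entry of $P$ vanishes in $\mathbb H$. The entries are real polynomials, so all their zeros are real. Their moduli at $\omega+i\eta$ therefore increase with $\eta$, and so does the Hilbert–Schmidt norm. ∎

### B.2. Proof of Lemma 6.3

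In case I, $S_x=z\sum_{j\le x}m_j$ and $n_0|z|$ is comparable to $\rho=1$. In cases II and III, the increments of $\operatorname{Re}S_x$ lie between two positive constants, and $n_0$ is comparable to $\rho$. So (6.2) always holds in these three cases. In case IV, $\rho/\sqrt{n_0}\to1$ and $n_0|z|\to0$, and the first assertion follows from Donsker's theorem.

Now consider any solution on a good segment, entering as $(u_1,y_0)$. Put $\mathcal Y^2=n_0^{-1}\sum_{x=1}^{n_0}|y_x|^2$. By (6.9), (6.2) and $n_0|z|\rho\le6$,
$$
|u_{x+1}-u_1|\le C\mathcal Y/\rho,\qquad|\tilde y_x-y_0|\le C\mathcal Y .
$$
Hence $|y_x-y_0+S_xu_1|\le C\mathcal Y$, and so
$$
\frac1{n_0}\sum_x|S_xu_1-y_0|^2\le C\mathcal Y^2.
$$
The second condition in (6.2) gives $\rho|u_1|\le C\mathcal Y$. The first then gives $|y_0|\le C\mathcal Y$. By (3.2), the flux therefore increases along a good segment by at least
$$
c\,\eta\,n_0\rho^2\|(u_1,y_0)\|^2 .
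$$

Take $\eta_1=c/(n\rho\Lambda^4)$. By Lemma 6.2 c), all subsegments have norm at most $2\Lambda$ at $\omega+i\eta_1$. Summing over the good segments and using (3.4), the output satisfies
$$
\tau(\omega+i\eta_1)\ge c\,\eta_1L\rho\,\Lambda^{-2}.
$$

For a fixed input, the output is a holomorphic map from $z\in\mathbb H$ to $\mathbb H$. The function $\log\tau$ is $1$-Lipschitz for $d$. The Schwarz–Pick lemma thus gives
$$
\tau(\omega+i\eta)\ge\tau(\omega+i\eta_1)\,\min(\eta/\eta_1,\eta_1/\eta).
$$
For $\eta\le1/(L\rho)$ this implies (6.3). One more mass increases the flux and has bounded norm, so it only changes $C$. ∎

## Appendix C. Proof of Proposition 6.1 iii)

Let $\omega^*$ be large. For $|\omega|\ge\omega^*$, the tridiagonal matrix $\omega H$ has diagonal entries of modulus at least $m_-\omega^2/2$, and nearest-neighbour entries of modulus $1$. The Neumann series gives
$$
|H^{-1}_{1N}|\le|\omega|\big(4/(m_-\omega^2)\big)^N .
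$$
So these frequencies contribute at most $Ce^{-cN}$.

For $\omega_*\le|\omega|\le\omega^*$, the variable $m_x\omega+B_x$ is nonconstant, so (F) applies. Take $\rho=1$. For each such $\omega$ there is $L$ with $\inf_v\mathbb E\log\|P_Lv\|>1$, and this inequality persists in a neighbourhood of $\omega$. The iteration in Appendix B.1 and compactness give
$$
\mathbb P\big(\|P_{N-1}\|\le e^{cN}\big)\le Ce^{-cN},
$$
uniformly in this range. There $\beta$ stays in a compact subset of $\mathbb H$, so (3.3) gives $\mathcal T\le C\|P_{N-1}\|^{-2}$. Hence $\mathbb E\mathcal T\le Ce^{-cN}$.

Finally, in cases II and III let $-\omega_*\le\omega<0$, and let $K_0$ be the matrix $K$ with $a=0$. Each diagonal entry of $-\omega H$ has real part at least that of $K_0+c|\omega|$. Comparing the two Neumann series term by term gives
$$
|H^{-1}_{1N}|\le|\omega|\,\big(K_0+c|\omega|\big)^{-1}_{1N}\le Ce^{-cN|\omega|^{1/2}}.\qquad∎
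$$
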